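\documentclass[12pt]{article}

\usepackage{amsmath}

\begin{document}

\title{Chiral Amplitudes and Branching Ratios of
$\tau\rightarrow\omega3\pi\nu$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The decays $\tau^-\rightarrow\omega\pi^-\pi^0\pi^0\nu_\tau$ and
$\tau^-\rightarrow\omega\pi^+\pi^-\pi^-\nu_\tau$ are studied. Their
complete amplitude at leading order of the chiral expansion is
derived. It fixes both threshold spectra in terms of
$\tau\rightarrow\omega\pi\nu$ with no free constant. At all momenta
the difference of the two rates is given by the $\omega3\pi^0$
amplitude. In gauged chiral theories of $\pi$, $\rho$, $a_1$, and
$\omega$ this amplitude is obtained in closed form at tree level, and
in the isospin limit the difference of the branching ratios is shown to
lie between 0 and $10^{-6}$. This supplies the term missing from the
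CVC prediction. With the published integral of
$e^+e^-\rightarrow\omega\pi^+\pi^-\pi^0$, each branching ratio is
predicted to be $(8.6\pm1.3)\times10^{-5}$, in agreement with BaBar.
\end{abstract}

\newpage
Multipion decays of the $\tau$ lepton probe the weak currents in a
region where both chiral symmetry and meson resonances matter. The
decays $\tau\rightarrow\omega3\pi\nu$ proceed through the vector
current and involve the anomalous couplings of the $\omega$ meson [1].
We write $B^{00}$ for the branching ratio of
$\tau^-\rightarrow\omega\pi^-\pi^0\pi^0\nu_\tau$ and $B^{--}$ for that
of $\tau^-\rightarrow\omega\pi^+\pi^-\pi^-\nu_\tau$. Gao and Li [2]
calculated both from tree diagrams of an effective large $N_C$ theory
of mesons. They found $B^{00}=2.16\times10^{-4}$ and
$B^{--}=2.18\times10^{-4}$, with most of the rate coming from the
$a_1\rho\pi$ and $\omega\rho\pi$ vertices.

The first measurement by CLEO supported this value of $B^{00}$, but the
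second gave smaller rates [3]. BaBar [4] has since obtained
\begin{equation}
B^{00}=(7.3\pm1.2\pm1.2)\times10^{-5},\qquad
B^{--}=(8.4\pm0.4\pm0.6)\times10^{-5}.
\label{data}
\end{equation}
The values of Ref.~[2] are too large by factors of 3.0 and 2.6. Early
CVC predictions for six pions [5] were also above the data [3]. The
best prediction known to us is due to Boito et al.\ [6]. They
integrated the isovector part of the BaBar cross section of
$e^+e^-\rightarrow\omega\pi^+\pi^-\pi^0$ and found that it contributes
\begin{equation}
X_{+-0}=(1.72\pm0.25)\times10^{-4}
\label{X}
\end{equation}
to the sum $B^{00}+B^{--}$. The rest of the sum, $X_{000}$, comes from
$\omega3\pi^0$. It was not calculated in Ref.~[6], where its smallness
was inferred from the measured $\tau$ rates. Qualitative conclusions of
the same kind were drawn from $\tau$ data in Refs.~[3, 7].

In this paper two results are derived. The first is a low energy
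theorem which gives the whole $\omega3\pi$ matrix element for soft
pions. It extends the calculation of $\tau\rightarrow\omega\pi\nu$ by
Davoudiasl and Wise [8] to three pions. The second is the relativistic
$\omega3\pi^0$ amplitude of a class of meson theories, together with a
bound on $X_{000}$ over the full phase space. The bound turns
Eq.~(\ref{X}) into a prediction of each mode which uses no
$\tau\rightarrow\omega3\pi\nu$ data. The $\omega$ is treated as stable,
and isospin symmetry is assumed until the pion mass difference is
discussed at the end.

We begin with the isospin relations, which are those of any isovector
state of three pions [9]. Let $V^d_\mu=\bar q\gamma_\mu\tau^dq/2$,
$P=p_1+p_2+p_3$, $q=p+P$, and $W=\sqrt{q^2}$. Then
\begin{equation}
\langle\omega(p,\epsilon)\pi^a(p_1)\pi^b(p_2)\pi^c(p_3)|V^d_\mu|0\rangle
=\delta^{bc}\delta^{ad}J_{1\mu}+\delta^{ac}\delta^{bd}J_{2\mu}
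+\delta^{ab}\delta^{cd}J_{3\mu}.
\end{equation}
$J_3$ is symmetric in $p_1$ and $p_2$, and $J_1$, $J_2$ follow from it
by permuting the momenta. Up to phases, the charged current gives
$\sqrt2J_3$ for $\pi^0\pi^0\pi^-$ and $\sqrt2(J_1+J_2)$ for
$\pi^-\pi^-\pi^+$. The neutral current gives $J_3$ for
$\pi^+\pi^-\pi^0$ and
\begin{equation}
N=J_1+J_2+J_3
\end{equation}
for $3\pi^0$. For a conserved matrix element $K_\mu$ we define the norm
\begin{equation}
\|K\|^2=24\pi^2b\int\frac{dq^2}{m_\tau^2}\,
\frac{w}{3q^2(2\pi)^9}\int dR_4\sum_\epsilon(-K_\mu K^{*\mu}),
\label{norm}
\end{equation}
where
\[
w=\Big(1-\frac{q^2}{m_\tau^2}\Big)^2\Big(1+\frac{2q^2}{m_\tau^2}\Big),
\qquad b=|V_{ud}|^2B(\tau\rightarrow e\nu\bar\nu)=0.169,
\]
and $dR_n=\delta^4(q-\sum k)\prod d^3k/2k^0$. The standard rate
formula [10], with the factors for identical pions, reads
\[
B^{00}=\tfrac12\|J_3\|^2,\quad B^{--}=\tfrac12\|J_1+J_2\|^2,\quad
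X_{+-0}=\|J_3\|^2,\quad X_{000}=\tfrac16\|N\|^2.
\]
The measure is symmetric in the pions. Hence the three $J_i$ have a
common squared norm $A$ and a common real scalar product $C$, so that
$\|J_1+J_2\|^2=2A+2C$ and $\|N\|^2=3A+6C$. Therefore
\begin{equation}
B^{00}=\tfrac12X_{+-0},\qquad
B^{--}-B^{00}=X_{000}=\tfrac16\|N\|^2.
\label{iso}
\end{equation}

The three permutations of Eq.~(16) of Ref.~[2] add up to zero. Thus
$N=0$ for the diagrams kept there, and the equality of the two rates
is an identity for those diagrams. The size of the difference has to be
found from the other diagrams.

We first derive the complete amplitude for soft pions. At large $N_C$
the $\rho$ and $\omega$ are degenerate and narrow. If the pion energies
in the $\omega$ rest frame are small compared with $m_\omega$, the
vector mesons can be treated as heavy fields [11, 8]. Chiral symmetry,
parity, and $G$ parity leave at leading order
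\begin{align}
{\cal L}&=i\omega^\dagger\partial_t\omega
+i\rho^{a\dagger}(\delta^{ab}\partial_t+\Gamma^{ab})\rho^b
-g\,[\,\omega^\dagger({\bf S}\cdot{\bf u}^a)\rho^a+{\rm h.c.}]
+{\cal L}^\pi,\label{heavy}\\
{\bf V}^d&=c\,\rho^{a\dagger}(\cos\Phi)^{ad}+{\rm h.c.}
\label{current}
\end{align}
Here $\omega$ and $\rho^a$ are three-vectors,
$(S_k)_{ij}=-i\epsilon_{kij}$, and ${\cal L}^\pi$ is the nonlinear
$\sigma$ model with its mass term. The chiral field is
$U=e^{i\tau\cdot\phi}=(\sqrt{f^2-\pi^2}+i\tau\cdot\pi)/f$ with
$f=92.2$ MeV, and $\Phi^{ab}=-i\epsilon^{cab}\phi^c$. The fields
$e^{\pm i\Phi}\rho$ transform like the left and right currents. Their
average gives Eq.~(\ref{current}), and the connection is
$\Gamma=\frac12(e^{-i\Phi}\partial_te^{i\Phi}+e^{i\Phi}\partial_te^{-i\Phi})$.
The axial field is $\tau^a{\bf u}^a=-iU^{-1/2}(\nabla U)U^{-1/2}$. The
expansions we need are
\begin{align}
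(\cos\Phi)^{ab}&=\delta^{ab}-\frac{\pi^2\delta^{ab}-\pi^a\pi^b}{2f^2},&
\Gamma^{ab}&=\frac{\pi^a\dot\pi^b-\dot\pi^a\pi^b}{2f^2},\nonumber\\
{\bf u}^a&=\frac{\nabla\pi^a}{f}+\frac{\pi^a(\pi\cdot\nabla\pi)}{2f^3},&
{\cal L}^{4\pi}&=\frac{(\pi\cdot\partial_\mu\pi)^2}{2f^2}
-\frac{m_\pi^2(\pi^2)^2}{8f^2}.
\label{vertices}
\end{align}

On an outgoing pion, $\partial_t\rightarrow iE_i$ and
$\nabla\rightarrow-i{\bf p}_i$. The propagator of a vector meson is the
inverse of the energy of the pions emitted after it. Let $E$ be the
total pion energy and ${\bf e}$ the polarization of the current. The
amplitude for $\omega\pi^a({\bf k})$ is
\begin{equation}
\delta^{ad}\,{\cal N}\,\epsilon^\dagger({\bf S}\cdot{\bf k}){\bf e},
\qquad {\cal N}=-\frac{icg}{fE}.
\label{onepi}
\end{equation}
For three pions we write the coefficient of $\delta^{ab}\delta^{cd}$ as
${\cal N}f^{-2}\epsilon^\dagger{\cal J}_3{\bf e}$, and set
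${\bf v}_i={\bf p}_i/E_i$ and $s_{ij}=(p_i+p_j)^2$.

There are five kinds of diagrams. Four of them contain one
$\omega\rho$ vertex and contribute ${\bf S}\cdot{\bf j}_3$ to
${\cal J}_3$. From Eq.~(\ref{vertices}) their terms in ${\bf j}_3$ are
\begin{align*}
&E(\tfrac12{\bf v}_1+\tfrac12{\bf v}_2-{\bf v}_3)
&&\mbox{(two pions from the current)},\\
&\tfrac12(E_3-E_2){\bf v}_1+\tfrac12(E_3-E_1){\bf v}_2
&&\mbox{(two pions from $\Gamma$)},\\
&\tfrac12({\bf p}_1+{\bf p}_2)
&&\mbox{(three pions from ${\bf u}$)},\\
&-{\bf P}\,(s_{12}-m_\pi^2)/(P^2-m_\pi^2)
&&\mbox{(pion pole)}.
\end{align*}
The fifth kind is the chain
$\rho\rightarrow\omega\pi\rightarrow\rho\pi\pi\rightarrow\omega\pi\pi\pi$,
in which the first pion carries the isospin of the current. The sum is
\begin{align}
{\cal J}_3&={\bf S}\cdot{\bf j}_3
-g^2\,\frac{({\bf S}\cdot{\bf v}_1)({\bf S}\cdot{\bf p}_2)
+({\bf S}\cdot{\bf v}_2)({\bf S}\cdot{\bf p}_1)}{E_1+E_2}\,
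({\bf S}\cdot{\bf p}_3),\label{LET}\\
{\bf j}_3&=(E_1+E_3){\bf v}_1+(E_2+E_3){\bf v}_2-E{\bf v}_3
-\frac{s_{12}-m_\pi^2}{P^2-m_\pi^2}\,{\bf P}.\label{j}
\end{align}
This is the low energy theorem. It does not depend on a model of the
$a_1$ or of any heavier meson. As a check, let $p_3\rightarrow0$.
Everything cancels except the term $-E{\bf v}_3$, which describes
emission from the external $\omega$. This is Adler's condition [12],
and it needs all of the first four kinds of diagrams. The amplitude of
Ref.~[2] has no pion pole in $P^2$, so it does not reduce to
Eqs.~(\ref{LET}, \ref{j}).

Near threshold, $T=W-m_\omega-3m_\pi\ll m_\pi$, the $g^2$ term is of
third order in the three-momenta and drops out. Eq.~(\ref{j}) gives
\begin{equation}
8\,{\bf j}_3=13({\bf p}_1+{\bf p}_2)-27{\bf p}_3,\qquad
8\,({\bf j}_1+{\bf j}_2)=-14({\bf p}_1+{\bf p}_2)+26{\bf p}_3.
\label{thr}
\end{equation}
The integration is done in the appendix. At equal $q^2$ the constants
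$c$ and $g$ cancel, and
\begin{equation}
\frac{d\Gamma^{ab}/dq^2}{d\Gamma(\tau\rightarrow\omega\pi\nu)/dq^2}
=\frac{n^{ab}}{1290240\,\pi^3}\,\frac{T^{9/2}}{f^4\sqrt{m_\pi}},
\qquad n^{00}=1067,\quad n^{--}=1068.
\label{law}
\end{equation}

The two coefficients are close because of a cancellation which holds at
all energies. Using $\sum_{i<j}(s_{ij}-m_\pi^2)=P^2$ we find
\begin{equation}
{\bf j}_1+{\bf j}_2+{\bf j}_3=\frac{m_\pi^2}{m_\pi^2-P^2}\,{\bf P}.
\label{sum}
\end{equation}
Only a pion pole proportional to $m_\pi^2$ and the $g^2$ chain are left
in $N$.

In the physical decay $E/m_\omega$ is of order one and the $\rho$ is
broad, so we do not use Eq.~(\ref{law}) for the branching ratios.
Instead we show that the same cancellation takes place without any
expansion in momenta.

Consider a relativistic chiral theory of $\pi$, $\rho$, $a_1$, and
$\omega$ which is invariant under $P$, $C$, and isospin and consists of
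three parts. The first contains terms bilinear in the field strengths,
terms bilinear in the covariant first derivatives of the chiral fields,
and the masses of the spin one mesons. The second is the quark mass
term $\frac14f^2m_\pi^2{\rm Tr}(U+U^\dagger)$. The third is the gauged
Wess-Zumino-Witten action, together with any invariant four-forms made
of the same fields. The coefficients are arbitrary. The massive
Yang-Mills theory [13] and the hidden local symmetry theories with or
without the $a_1$ [14], at lowest order in derivatives, are of this
type. Chiral tree amplitudes for the related decay
$\omega\rightarrow5\pi$ were studied in Ref.~[15].

Cutting a line of a tree diagram separates the external particles into
two sets. For $N$ they are all neutral, so every internal line is
neutral. We may therefore keep only $\pi^0$, $\rho^0$, $a_1^0$,
$\omega$, and the source $v_\mu$ of the current, and then all flavor
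matrices commute. In particular the $a_1\rho\pi$, $\rho\pi\pi$, and
$\rho\rho\rho$ vertices, which carry $\epsilon_{ijk}$, do not
contribute, whatever their momentum dependence.

The first part of the Lagrangian is now quadratic. It gives
propagators, the mixing of $v$ with $\rho^0$, and the mixing of $a_1^0$
with $\partial\pi^0$, which is removed by a shift of $a_1^0$. The
second part becomes $f^2m_\pi^2\cos(\pi^0/f)$. Its four pion vertex is
the constant $m_\pi^2/f^2$.

The third part is a four-form built from the one-forms $\omega$,
$\rho^0$, $v$, $a_1^0$, $d\pi^0$ and their exterior derivatives. Each
term has two, three, or four fields. Parity requires an odd number of
$a_1^0$ and $\pi^0$ fields, and $C$ requires an even number of the
others. So each term has three fields. By $G$ parity one of them is
$\omega$, one is $\rho^0$ or $v$, and one is $\pi^0$ or $a_1^0$. Up to a
total derivative the vertex with a pion is
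\begin{equation}
{\cal L}^{\omega\rho\pi}=G\,\varepsilon^{\mu\nu\alpha\beta}
\partial_\mu\omega_\nu\,\rho^0_\alpha\,\partial_\beta\pi^0,
\end{equation}
and there may be a similar one with $v$ in place of $\rho^0$.

It follows that the vector lines of a tree diagram form a single path
from the current to the final $\omega$, along which $\rho^0$ and
$\omega$ alternate. A line leaving this path can meet only the vertices
of the cosine. It cannot be an $a_1$, and as a pion it ends in an odd
number of pions. Hence either one line leaves the path and becomes
three pions, or three pions leave it one at a time.

Define
${\cal E}_{\mu\nu}(p,k)=\varepsilon_{\mu\nu\alpha\beta}p^\alpha k^\beta$
and the form factor
\[
\langle\omega(p,\epsilon)\pi^0(k)|V^3_\mu|0\rangle
=F(q^2)\,{\cal E}_{\mu\nu}(p,k)\,\epsilon^{*\nu}.
\]
In both kinds of diagrams the first vertex gives $F(q^2)$. The complete
tree amplitude is $N=N^\pi+N^\omega$ with
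\begin{align}
N^\pi_\mu&=F(q^2)\,\frac{m_\pi^2}{f^2(m_\pi^2-P^2)}\,
{\cal E}_{\mu\nu}(p,P)\,\epsilon^{*\nu},\label{Npi}\\
N^\omega_\mu&=F(q^2)\,G^2\sum_{(ijk)}
\frac{{\cal E}_{\mu\lambda}(l_{ij},p_k)\,
{\cal E}^{\lambda\kappa}(l_i,p_j)\,
{\cal E}_{\kappa\nu}(p,p_i)\,\epsilon^{*\nu}}
{(l_{ij}^2-m_\omega^2)(l_i^2-m_\rho^2)},\label{Nom}
\end{align}
where $l_i=p+p_i$, $l_{ij}=p+p_i+p_j$, and the sum runs over the six
permutations. The longitudinal parts of the propagators vanish on the
tensors ${\cal E}$. Each term satisfies CVC at nonzero pion mass. For
soft pions, with $g=Gf/2$, these expressions reproduce Eq.~(\ref{sum})
and the chain in Eq.~(\ref{LET}).

Now we bound $X_{000}$. The theory enters only through $G$ and
$|F(q^2)|$, and both are measured in $e^+e^-\rightarrow\omega\pi^0$.
The fits of SND [16] give $G=15.9\pm0.4$ and $16.5\pm0.2$ GeV$^{-1}$,
and we use the larger value. The form factor follows from
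$\sigma(\omega\pi^0)=4\pi\alpha^2|F|^2|{\bf p}_\omega|^3/3W^3$. Between
the $\omega3\pi$ threshold and $m_\tau$ the central values in Table I
of Ref.~[16] all satisfy
\begin{equation}
W^2|F|^2\le h(t_0),\qquad h(t_0)=2+\frac{32\,t_0}{\rm GeV},\qquad
t_0=m_\tau-W.
\label{env}
\end{equation}
Some of them, obtained with $B(\omega\rightarrow\pi^0\gamma)=8.88\%$ as
in Ref.~[16], are
\begin{center}
\begin{tabular}{c|ccccccc}
$W$ (GeV)&1.196&1.295&1.423&1.522&1.623&1.716&1.774\\ \hline
$\sigma(\pi^0\pi^0\gamma)$ (nb)&1.39&1.56&1.78&1.48&0.70&0.30&0.20\\
$W^2|F|^2$&13.1&11.9&11.9&9.5&4.4&1.9&1.3\\
$h$&20.6&17.4&13.3&10.2&6.9&4.0&2.1
\end{tabular}
\end{center}
The pure $\rho$ pole, $F=Gm_\rho^2/[g_\rho(m_\rho^2-q^2)]$ with
$g_\rho=5.0$, also satisfies Eq.~(\ref{env}). The bound below therefore
holds both for that form factor and for the measured one, which
includes the excited $\rho$ mesons coupled to the current.

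We take $m_\tau=1.777$ GeV, $m_\omega=0.783$ GeV, $m_\pi=0.138$ GeV,
and $m_\rho\le m_\omega$. The energy release is
$Q=m_\tau-m_\omega-3m_\pi=0.580$ GeV. It is shown in the appendix that
Eq.~(\ref{env}) implies
\begin{align}
\tfrac16\|N^\omega\|^2&\le\frac{243\sqrt3}{1024\,\pi^4}\,
\frac{b\,G^4}{m_\tau^6}\,I_\omega<6.3\times10^{-7},\label{bom}\\
\tfrac16\|N^\pi\|^2&\le\frac{b\,m_\pi^3(m_\tau/2)^{3/2}}
{960\,\pi^3f^4m_\tau^6}\,I_\pi<2.7\times10^{-8},\label{bpi}
\end{align}
where $I_\omega$ and $I_\pi$ are the elementary integrals (\ref{Iom})
and (\ref{Ipi}). Widths in the propagators can only reduce the modulus
of each diagram, so the bounds hold with them too. By the triangle
inequality $X_{000}<(7.94+1.65)^2\times10^{-8}$, and Eq.~(\ref{iso})
gives
\begin{equation}
0\le B^{--}-B^{00}<1.0\times10^{-6}.
\label{main}
\end{equation}
For comparison, Eqs.~(\ref{data}, \ref{X}, \ref{iso}), with the errors
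taken as independent, give $B^{--}-B^{00}=(3\pm12)\times10^{-6}$. The
interval (\ref{main}) is more than ten times narrower than this error.

Eqs.~(\ref{X}, \ref{iso}, \ref{main}) predict both branching ratios,
\begin{align}
B(\tau^-\rightarrow\omega\pi^-\pi^0\pi^0\nu_\tau)
&=(8.6\pm1.3)\times10^{-5},\label{r1}\\
B(\tau^-\rightarrow\omega\pi^+\pi^-\pi^-\nu_\tau)
&=(8.6\pm1.3\,^{+0.1}_{-0.0})\times10^{-5}.\label{r2}
\end{align}
The common error is that of the $e^+e^-$ data, and the last one is the
range (\ref{main}). Both values agree with Eq.~(\ref{data}) within one
standard deviation.

The pion mass difference can only be estimated. According to
Eq.~(\ref{law}) the rate for slow pions varies as $Q^{15/2}$, so
replacing one charged pion by a neutral one raises it by $6\%$. For
fast pions the effect disappears. If we take $(3\pm3)\%$ per pion, the
central values in Eqs.~(\ref{r1}, \ref{r2}) become $8.9\times10^{-5}$
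and $8.4\times10^{-5}$. With the same estimate, Eq.~(\ref{main}) and
the measured $B^{--}$ give
\begin{equation}
B^{00}=(8.9\pm0.9)\times10^{-5}.
\end{equation}
The error is about half that of the direct measurement.

The limits of these results should be kept in mind. The common
normalization in Eqs.~(\ref{r1}, \ref{r2}) comes from $e^+e^-$ data
through Ref.~[6]. We have not calculated it from a Lagrangian.
Eq.~(\ref{r1}) and the lower limit in Eq.~(\ref{main}) need only CVC
and isospin. The upper limit is proved for the tree amplitude
(\ref{Npi}, \ref{Nom}) and is not a theorem of QCD. It leaves out
loops, quartic vertices with more derivatives, and the exchange of
other mesons such as $f_0(500)$ or $\omega(1420)$. To indicate the
sensitivity to the $\pi\pi$ interaction, a $4\pi^0$ vertex five times
larger would raise the limit to $2.6\times10^{-6}$, still well below
the error of Eq.~(\ref{r2}). A direct test is possible with
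$e^+e^-\rightarrow\omega3\pi^0$ once the large isoscalar $\omega\eta$
component is removed. This final state has been measured by BaBar [17],
and those data have not been used here.

In summary, the $\omega3\pi$ matrix element of the vector current has
been derived at leading order of the chiral expansion, and it fixes
both threshold spectra in terms of $\tau\rightarrow\omega\pi\nu$. In
the gauged chiral theories considered, the difference of the two modes
is due at all momenta to a pion pole and a chain of three anomalous
vertices. It is below $10^{-6}$ in branching ratio, whatever the
couplings of the $a_1$. The resulting predictions agree with the
present data on both modes.

\newpage
\leftline{\large Appendix}
\begin{enumerate}
\item the threshold law (\ref{law})

For a heavy $\omega$ the directions of the pions are independent. By
Eq.~(\ref{thr}) the mean values of ${\bf j}_3^2$ and
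$({\bf j}_1+{\bf j}_2)^2$ are $(n^{ab}/64)K^2/3$, where
$K^2=\sum{\bf p}_i^2=2m_\pi T$ and
\[
n^{00}=2\cdot13^2+27^2=1067,\qquad n^{--}=2\cdot14^2+26^2=1068.
\]
The unit sphere in nine dimensions has area $32\pi^4/105$, so
\[
\int\prod_{i=1}^3\frac{d^3p_i}{(2\pi)^32m_\pi}\,
\delta\Big(T-\sum_i\frac{{\bf p}_i^2}{2m_\pi}\Big)
=\frac{32\pi^4}{105}\,\frac{m_\pi K^7}{(2\pi)^9\,8m_\pi^3}.
\]
We multiply by $n^{ab}K^2/(192f^4)$ and by $1/2$ for the identical
pions. For the amplitude (\ref{onepi}) the corresponding quantity is
$|{\bf k}|^3/4\pi^2$ with ${\bf k}^2=8m_\pi^2$. The spin sums and
$|{\cal N}|^2$ are the same in the two cases, and the quotient is
Eq.~(\ref{law}).

\item the weight in Eq.~(\ref{norm})

With $y=W/m_\tau$,
\[
w=\frac{t_0^2W^2}{m_\tau^4}\Big(\frac1{y^2}+\frac2y+3+4y+2y^2\Big).
\]
The bracket is convex. It equals $425/36<12$ at $y=2/3$ and 12 at
$y=1$, and the physical region lies between these points. Therefore
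\begin{equation}
w|F|^2\le\frac{12}{m_\tau^4}\,t_0^2\,h(t_0).
\label{weight}
\end{equation}

\item the diagrams (\ref{Nom})

The six diagrams have equal norms, so $\|N^\omega\|^2$ is at most 36
times the squared norm of one of them. For $(ijk)=(123)$ let
$M_0=m_\omega$, $M_1^2=l_1^2$, $M_2^2=l_{12}^2$, and $M_3=W$. Let
$\kappa_n$ be the momentum in the decay $M_n\rightarrow M_{n-1}+\pi$.
Then
\[
dR_4=\frac{4\pi^3}{W}\,\kappa_1\kappa_2\kappa_3\,dM_1dM_2,
\]
with an average over the three decay directions.

The tensor ${\cal E}$ of step $n$ is $M_n\kappa_n$ times a rotation in
the plane transverse to the decay axis. Its product with its adjoint is
$M_n^2\kappa_n^2$ times the projector on this plane. In steps 1 and 2
the average over directions replaces the projector by $2/3$ of the unit
matrix in the rest frame of $M_n$. In step 3 the trace gives 2. The
spin factor is thus $\frac89\prod M_n^2\kappa_n^2$, and
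\begin{equation}
\tfrac16\|N^\omega\|^2\le\frac{2bG^4}{3\pi^4m_\tau^2}
\int dW\,dM_1dM_2\;w|F|^2\,Y,
\label{Y}
\end{equation}
\[
Y=\frac{M_1^2M_2^2\,(\kappa_1\kappa_2\kappa_3)^3}
{(M_1^2-m_\rho^2)^2(M_2^2-M_0^2)^2}.
\]

Put $e_n=M_n-M_{n-1}$, $t_n=e_n-m_\pi$, and $k_n^2=e_n^2-m_\pi^2$. The
region of integration is the simplex $t_n\ge0$, $t_0+t_1+t_2+t_3=Q$. We
have
\[
\kappa_n=\frac{k_n}{2M_n}\sqrt{(M_n+M_{n-1})^2-m_\pi^2}
\le k_n\,\frac{M_n+M_{n-1}}{2M_n}\le k_n.
\]
Together with $m_\rho\le M_0$ this gives
\[
Y\le\frac{\eta\,(k_1k_2k_3)^3}{16\,e_1^2(e_1+e_2)^2},\qquad
\eta=\frac{(M_1+M_0)(M_2+M_1)}{2M_1(M_2+M_0)}\cdot
\frac{(M_2+M_1)^2}{2M_2(M_2+M_0)}.
\]
The first factor of $\eta$ is at most 1, because
$(M_1-M_0)(M_2-M_1)\ge0$. The second is at most
$(2M_2-m_\pi)^2/[2M_2(M_2+M_0)]$, which increases with $M_2$ and equals
1.242 at $M_2=m_\tau-m_\pi$. So $\eta<5/4$.

The inequality of the arithmetic and geometric means gives
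$3t_n(t_n+2m_\pi)^3\le(3e_n/2)^4$, that is
$k_n^3\le\frac{3\sqrt3}{4}t_ne_n^2$. Hence
\[
Y\le\frac5{64}\Big(\frac{3\sqrt3}{4}\Big)^3\,
t_1t_2t_3\,e_3^2\,\frac{e_2^2}{(e_1+e_2)^2}.
\]
After symmetrization in $t_1$ and $t_2$ the last fraction is at most
$(1+x^2)/4$, where $x=(t_1-t_2)/(t_1+t_2)$. At fixed $t_1+t_2$ the
weight $t_1t_2$ is proportional to $1-x^2$, so the mean of $x^2$ is
$1/5$. The fraction may therefore be replaced by $3/10$.

Substitution of this and of Eq.~(\ref{weight}) into Eq.~(\ref{Y}) gives
Eq.~(\ref{bom}), where $I_\omega$ is the integral of
$t_0^2h(t_0)\,t_1t_2t_3(t_3+m_\pi)^2$ over the simplex. In GeV units
Dirichlet's formula gives
\begin{equation}
I_\omega=2D_2+32D_3,\qquad
D_n=n!\Big[\frac{6\,Q^{n+8}}{(n+8)!}+\frac{4m_\pi Q^{n+7}}{(n+7)!}
+\frac{m_\pi^2Q^{n+6}}{(n+6)!}\Big].
\label{Iom}
\end{equation}
The values are $D_2=4.89\times10^{-8}$, $D_3=8.52\times10^{-9}$, and
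$I_\omega=3.71\times10^{-7}$.

\item the diagram (\ref{Npi})

Let $z=\sqrt{P^2}$ and let $\kappa$ be the momentum of the $\omega$ in
the rest frame of $q$. The spin sum is $2W^2\kappa^2$, and
$dR_4=(\pi\kappa/W)R_3(z)\,dz^2$, where $R_3$ is the phase space volume
of three pions. Thus
\begin{equation}
\tfrac16\|N^\pi\|^2=\frac{b\,m_\pi^4}{48\pi^6f^4m_\tau^2}
\int dW\,dz\;w|F|^2\,\kappa^3\,\frac{zR_3(z)}{(z^2-m_\pi^2)^2}.
\label{Z}
\end{equation}
Let $r$ be the mass of a pion pair. It runs from $r_-=2m_\pi$ to
$r_+=z-m_\pi$, and
\[
R_3=\frac{\pi^2}{2z^2}\int dr
\sqrt{(r_+^2-r^2)(r^2-r_-^2)[(z+m_\pi)^2-r^2]}.
\]
We drop $r^2$ in the square bracket and use
$\sqrt{(r_++r)(r+r_-)}\le r+\frac12(r_++r_-)$. The remaining integral
is over a semicircle and gives
\[
R_3\le\frac{\pi^3(z-3m_\pi)^2(z+m_\pi)^2}{16z^2}.
\]
With $x=z/m_\pi-3$ it follows that
\[
\frac{zR_3}{(z^2-m_\pi^2)^2}\le\frac{\pi^3}{16m_\pi}
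\Big(x+7+\frac{16}x+\frac{12}{x^2}\Big)^{-1}\le\frac{\pi^3}{240m_\pi}.
\]
Also $\kappa^2\le\frac14[W^2-(m_\omega+z)^2]\le\frac12m_\tau(W-m_\omega-z)$.
Integration of Eq.~(\ref{Z}) over $z$, with Eq.~(\ref{weight}), gives
Eq.~(\ref{bpi}), where in GeV units
\begin{align}
I_\pi&=\frac25\int_0^Qdt_0\,t_0^2h(t_0)(Q-t_0)^{5/2}\nonumber\\
&=\frac25\,Q^{11/2}\Big(\frac{32}{693}+\frac{1024}{3003}\,Q\Big)
=4.88\times10^{-3}.
\label{Ipi}
\end{align}
\end{enumerate}

\end{document}
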